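\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainquestion}{Main Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Localized Wannier bases can be shifted to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ludewig and Thiang proved that a subspace of $L^2(X)$ has no uniformly localized Wannier basis if its projection is non-trivial in the $K$-theory of the Roe algebra of the manifold $X$. We prove this directly from the definitions, with one Cauchy--Schwarz inequality and one unilateral shift. Their $K$-theoretic hypothesis on $X$ is needed only to ensure that $X$ is not compact.
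\end{abstract}

\section{Introduction}

A localized Wannier basis describes an energy band by orthonormal wavefunctions, each concentrated around a center of its own. For a two-dimensional crystal, such a basis can exist only if the Chern number of the band vanishes \cite{Brouder}. This remains true without periodicity \cite{MMP,LS}, and on the lattice the converse is now known as well \cite{Bols}. Ludewig and Thiang \cite{LT} found a form of the obstruction that makes sense on Riemannian manifolds $X$ with no symmetry at all. It is the class of the band projection in $K_0(C^*(X))$, where $C^*(X)$ is the Roe algebra.

The existing proofs first exchange the Wannier functions for compactly supported ones, and then show that these have trivial class. They rely on the following tools.
\begin{enumerate}
\item[(1)] In \cite{LT}, the exchange is controlled by a two-sided Schur test. This needs a lemma on tail integrals over $X$ and tail sums over the centers, which is derived from the coarea formula. On $\R^d$, Rossi and Panati \cite{RP} replace the Schur test by a weighted Cauchy--Schwarz inequality, but still need the tail sums.
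\item[(2)] For the triviality, \cite{LT} assumes that
\begin{equation}\label{eqn:decomposition}
X=X_1\cup X_2,\qquad X_i\ \text{closed},\qquad K_0(C^*(X_i))=0\quad (i=1,2).
\end{equation}
The argument passes to ideals localized near the $X_i$, whose $K$-theory is supplied by a result of Higson, Roe and Yu \cite{HRY}. This step is quoted in \cite{RP}.
\item[(3)] Kordyukov and Manuilov \cite{KM,KM2} dispense with \eqref{eqn:decomposition} on non-compact connected spaces of bounded geometry. They discretize $X$, cover the resulting graph by forests, enlarge it to a disjoint union of rays, and run an Eilenberg swindle. For the exchange, they refer to \cite{LT}.
\end{enumerate}

\begin{mainquestion}
Can the obstruction be read off from the definitions of $C^*(X)$ and $K_0$, without these tools?
\end{mainquestion}

It can. We prove the following statement (Theorem~\ref{thm:main} below), which contains the main theorem of Ludewig and Thiang \cite[Theorem~3.6]{LT}.

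\begin{maintheorem}
Let $X$ be a Riemannian manifold with the volume bounds \eqref{eqn:volume}. Assume that $X$ is not compact, as is the case whenever \eqref{eqn:decomposition} holds. If a projection $p\in C^*(X)$ has $[p]\neq 0$ in $K_0(C^*(X))$, then there is no uniformly discrete $\Gamma\subset X$ for which the range of $p$ has a $\Gamma$-uniformly localized Wannier basis.
\end{maintheorem}

Given such a basis, we write down partial isometries $S,V\in C^*(X)$ with
\begin{equation*}
VV^*=p,\qquad V^*V=S^*S-SS^*,
\end{equation*}
and these identities force $[p]=0$. The operator $S$ (Section~\ref{sec:shift}) shifts along routes leading from the centers to infinity. The routes may overlap with unbounded multiplicity, because the Roe algebra only asks for local finiteness. For this reason, no discretization or graph theory is needed. The operator $V$ (Section~\ref{sec:main}) is summed over dyadic rings around the centers. Counting the rings through a point bounds each term, so the tail estimates reduce to a geometric series. Section~\ref{sec:discussion} gives examples and shows that the same proof allows weaker decay.

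Several ideas here are borrowed. The operator $V$ is that of \cite{LT}, and estimating it by Cauchy--Schwarz goes back to \cite{RP}. A swindle along rays was first applied to Wannier projections in \cite{KM}; compare the tails of Block and Weinberger \cite{BW}. Cutting a function into dyadic rings is a standard device in harmonic analysis \cite{CW}, and the exhaustion used below is standard in the theory of ends \cite{Guilbault}. Our contribution is the ring-by-ring bound on $V$ and the direct construction of $S$.

\section{Shifts in Roe algebras}\label{sec:shift}

Throughout, $X$ is a connected Riemannian manifold, complete or not, with distance $d$ and open balls $B_R(x)$. We regard $L^2(Z)$, for measurable $Z\subset X$, as the subspace of functions vanishing outside $Z$. We write $a\otimes b^*$ for the operator $f\mapsto\langle b,f\rangle a$. A family of subsets of $X$ is \emph{locally finite} if each compact set meets only finitely many of its members.

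\begin{definition}
The \emph{Roe algebra} $C^*(X)$ is the norm closure of the set of bounded operators $T$ on $L^2(X)$ with two properties. First, $fT$ and $Tf$ are compact for all $f\in C_c(X)$. Second, there is an $R>0$ such that $fTg=0$ for all $f,g\in C_0(X)$ whose supports are at distance at least $R$.
\end{definition}

We use only two rules for the abelian group $K_0$: a partial isometry $T$ in the algebra satisfies $[TT^*]=[T^*T]$, and mutually orthogonal projections satisfy $[e+e']=[e]+[e']$.

\begin{lemma}\label{lem:membership}
Let $\{Z_j\}$ be a countable, locally finite family of open sets with uniformly bounded diameters, and let $a_j,b_j\in L^2(Z_j)$. If $T=\sum_j a_j\otimes b_j^*$ converges strongly, then $T\in C^*(X)$.
\end{lemma}

\begin{proof}
For $f\in C_c(X)$, only finitely many terms contribute to $fT$ and $Tf$, so both have finite rank. If the supports of $f$ and $g$ are further apart than $\sup_j\operatorname{diam}Z_j$, then no $Z_j$ meets both, so $fTg=0$.
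\end{proof}

\begin{proposition}\label{prop:shift}
Let $X$ be non-compact, and let $\Gamma\subset X$ meet each compact set in finitely many points. Then there is an orthonormal family $u_\gamma\in L^2(B_1(\gamma))$, $\gamma\in\Gamma$, such that the projection $q$ onto its closed span lies in $C^*(X)$ and has $[q]=0$.
\end{proposition}

\begin{proof}
\emph{Exhaustion.} If we add to a compact set $K$ all relatively compact components of $X\setminus K$, the result is again compact. Indeed, it is closed, since the remaining components are open. Each added component has a boundary point, as $X$ is connected and non-compact, and this point lies in $K$. So, given a compact neighborhood $L$ of $K$, an added component either lies in $L$ or is one of the finitely many components that meet the compact set $\partial L$. We may therefore exhaust $X$ by compact sets $\emptyset=K_0\subset K_1\subset\cdots$ such that no component of any $X\setminus K_j$ is relatively compact. In particular, every point outside $K_j$ can be joined to a point outside $K_{j+1}$ by a path avoiding $K_j$.

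\emph{Routes.} Given $\gamma\in\Gamma$, let $j$ be maximal with $\gamma\notin K_j$. Travel from $\gamma$ to a point outside $K_{j+1}$ while avoiding $K_j$, then on to a point outside $K_{j+2}$ while avoiding $K_{j+1}$, and so forth. Cover each leg of this route by a finite chain of open balls of diameter less than $1$ that avoid the same compact set as the leg. This gives a sequence of balls $U_{\gamma,0},U_{\gamma,1},\dots$ in which $\gamma\in U_{\gamma,0}$ and consecutive balls intersect. The sequence meets $K_m$ only if $\gamma\in K_m$, and then only in finitely many terms. Hence the family $\{U_{\gamma,n}\}_{\gamma\in\Gamma,\,n\geq0}$ is locally finite.

\emph{Shift.} Enumerate the pairs $(\gamma,n)$ and successively choose unit vectors $u_{\gamma,n}\in L^2(U_{\gamma,n})$, each orthogonal to its finitely many predecessors. This is possible because each $L^2(U_{\gamma,n})$ is infinite-dimensional. The partial isometry
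\begin{equation*}
S=\sum_{\gamma\in\Gamma}\sum_{n\geq 0}u_{\gamma,n+1}\otimes u_{\gamma,n}^*
\end{equation*}
lies in $C^*(X)$ by Lemma~\ref{lem:membership}, applied to the sets $U_{\gamma,n}\cup U_{\gamma,n+1}$. Put $u_\gamma=u_{\gamma,0}$. Then $q=S^*S-SS^*$, and $q$ is orthogonal to $SS^*$. Thus $q\in C^*(X)$ and $[q]=[S^*S]-[SS^*]=0$.
\end{proof}

\section{Absence of localized Wannier bases}\label{sec:main}

As in \cite{LT}, we now assume that there are constants $A,\nu,v,r_0>0$ with
\begin{equation}\label{eqn:volume}
\vol B_R(x)\leq A(1+R)^\nu,\qquad \vol B_\rho(x)\geq v\rho^{\dim X}
\end{equation}
for all $x\in X$, $R\geq0$ and $0\leq\rho\leq r_0$.

\begin{definition}
A set $\Gamma\subset X$ is \emph{uniformly discrete} if the balls $B_r(\gamma)$, $\gamma\in\Gamma$, are pairwise disjoint for some $r>0$. For such a set, an orthonormal basis $\{w_\gamma\}_{\gamma\in\Gamma}$ of a closed subspace of $L^2(X)$ is a \emph{$\Gamma$-uniformly localized Wannier basis} if each $\mu>0$ has a constant $C_\mu$ with
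\begin{equation}\label{eqn:decay}
|w_\gamma(x)|\leq C_\mu(1+d(x,\gamma))^{-\mu}\qquad(\gamma\in\Gamma,\ x\in X).
\end{equation}
\end{definition}

We may take $r\leq\min\{1,r_0\}$. The disjoint balls $B_r(\gamma)$ with $\gamma\in B_R(x)$ then lie in $B_{R+1}(x)$, and comparing volumes gives
\begin{equation}\label{eqn:count}
\#\bigl(\Gamma\cap B_R(x)\bigr)\leq \frac{A\,(2+R)^\nu}{v\,r^{\dim X}}.
\end{equation}

\begin{proposition}\label{prop:rings}
Let $\{w_\gamma\}$ be a $\Gamma$-uniformly localized Wannier basis, and let $u_\gamma\in L^2(B_1(\gamma))$ be any orthonormal family. Then the partial isometry $V=\sum_\gamma w_\gamma\otimes u_\gamma^*$ lies in $C^*(X)$.
\end{proposition}

\begin{proof}
Below, $C$ denotes constants independent of $k$ and $\gamma$. Write $w_\gamma=\sum_{k\geq0}w_{\gamma,k}$, where $w_{\gamma,k}$ is the restriction of $w_\gamma$ to the ring
\begin{equation*}
\{x\,:\,2^k\leq 1+d(x,\gamma)<2^{k+1}\}\subset B_{2^{k+1}}(\gamma).
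\end{equation*}
The ring has volume at most $C2^{k\nu}$ by \eqref{eqn:volume}, so \eqref{eqn:decay} with $\mu=\nu+1$ gives $\|w_{\gamma,k}\|^2\leq C2^{-k(\nu+2)}$. For fixed $k$, each point of $X$ lies in at most $C2^{k\nu}$ of the rings, by \eqref{eqn:count}. Applying Cauchy--Schwarz at each point and integrating, we get
\begin{equation}\label{eqn:CS}
\Bigl\|\sum_\gamma c_\gamma w_{\gamma,k}\Bigr\|^2
\leq C2^{k\nu}\sum_\gamma|c_\gamma|^2\,\|w_{\gamma,k}\|^2
\leq C4^{-k}\sum_\gamma|c_\gamma|^2
\end{equation}
for all finitely supported scalar families $\{c_\gamma\}$. Since the $u_\gamma$ are orthonormal, it follows that $V_k=\sum_\gamma w_{\gamma,k}\otimes u_\gamma^*$ converges strongly and that $\|V_k\|\leq C2^{-k}$.

The balls $B_{2^{k+1}}(\gamma)$, $\gamma\in\Gamma$, are locally finite by \eqref{eqn:count}, so $V_k\in C^*(X)$ by Lemma~\ref{lem:membership}. Hence $\sum_kV_k$ converges in norm to an element of $C^*(X)$. This element sends $u_\gamma$ to $w_\gamma$ and vanishes on the orthogonal complement of the $u_\gamma$, so it equals $V$.
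\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $X$ is non-compact; this holds in particular under \eqref{eqn:decomposition}. If the range of a projection $p$ on $L^2(X)$ has a $\Gamma$-uniformly localized Wannier basis for some uniformly discrete $\Gamma$, then $p\in C^*(X)$ and $[p]=0$ in $K_0(C^*(X))$.
\end{theorem}

\begin{proof}
If $X=X_1\cup X_2$ is compact, then some $X_i$ is a compact set of positive volume. Its Roe algebra consists of the compact operators on a non-zero Hilbert space, so $K_0(C^*(X_i))=\Z$. Thus \eqref{eqn:decomposition} implies non-compactness.

By \eqref{eqn:count}, Proposition~\ref{prop:shift} applies to $\Gamma$ and provides $u_\gamma$ and $q$. Proposition~\ref{prop:rings} then gives $V\in C^*(X)$ with $VV^*=p$ and $V^*V=q$. Therefore $p\in C^*(X)$ and $[p]=[q]=0$.
\end{proof}

\begin{remark}
The theorem extends to disconnected $X$, with components at infinite distance from one another. Proposition~\ref{prop:shift} only needs that no component is compact. This again follows from \eqref{eqn:decomposition}, since a compact component would split off a copy of the compact operators from one of the $C^*(X_i)$.
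\end{remark}

\begin{remark}
For half-spaces and similar sets, $C^*(X_i)$ is formed on $L^2(X_i)$ and is a subalgebra of $C^*(X)$. In that case, one can use \eqref{eqn:decomposition} in place of Proposition~\ref{prop:shift}. Each ball $B_r(\gamma)$ meets some $X_i$ in positive volume, and we take for $u_\gamma$ a unit vector supported in that intersection. Then $V^*V=q_1+q_2$ with projections $q_i\in C^*(X_i)$, so $[p]=[q_1]+[q_2]=0$. For general closed $X_i$, the algebra $C^*(X_i)$ is formed on an auxiliary ample module, and this shortcut would require coarse invariance. The shift makes that unnecessary.
\end{remark}

\section{Landau levels and weaker decay}\label{sec:discussion}

To apply the theorem, one needs projections with non-zero class, and these come from index theory. On $\R^2$, take the Landau Hamiltonian with field strength $b>0$ and add a smooth potential $W$ with $\sup|W|<b$. The projection onto each Landau band has non-zero class \cite[Section~4]{LT}. By Theorem~\ref{thm:main}, none of these bands has a uniformly localized Wannier basis.

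The volume and decay assumptions enter Proposition~\ref{prop:rings} only through two numbers. If at most $N_k$ of the $k$-th rings pass through any point, and $\|w_{\gamma,k}\|\leq m_k$ for all $\gamma$, then the argument for \eqref{eqn:CS} gives $\|V_k\|\leq N_k^{1/2}m_k$. All that is needed is the summability of this bound. For example, we may replace \eqref{eqn:decay} by the single moment condition
\begin{equation*}
\sup_\gamma\int_X|w_\gamma(x)|^2(1+d(x,\gamma))^{2s}\,dx<\infty\qquad\text{for some }s>\nu/2,
\end{equation*}
since then $m_k\leq C2^{-ks}$ and $\|V_k\|\leq C2^{k(\nu/2-s)}$. On $\R^d$ this is the theorem of Rossi and Panati \cite{RP}. The proof above gives it on every non-compact $X$ satisfying \eqref{eqn:volume}.

\paragraph{Discussion.}
Polynomial growth can be traded for faster decay. On the hyperbolic plane of curvature $-1$, use the rings $k\leq d(x,\gamma)<k+1$. Comparing volumes gives $N_k\leq Ce^k$ for any uniformly discrete $\Gamma$. So the conclusion of Theorem~\ref{thm:main} holds as soon as
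\begin{equation*}
\sup_\gamma\int_X|w_\gamma(x)|^2e^{2a\,d(x,\gamma)}\,dx<\infty\qquad\text{for some }a>1/2.
\end{equation*}
The isolated hyperbolic Landau levels have non-zero class \cite{LT-hyp}, so they admit no such basis.

Non-compactness, on the other hand, cannot be dropped. On a compact $X$, the normalized constant function is a localized basis for its own span, and the projection onto this span generates $K_0(C^*(X))\cong\Z$.

\end{document}
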